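\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\F}{\mathbb{F}_q}
\newcommand{\Mat}{\mathbb{F}_q^{m\times n}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\Rk}{Rk}
\DeclareMathOperator{\Row}{Row}
\DeclareMathOperator{\im}{im}

\begin{document}
\title{On the list-decoding capacity of universal secure rank-metric coding schemes}
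\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mart\'inez-Pe\~nas and Matsumoto constructed rank-metric code pairs that are both universal secure and list-decodable. Their construction needs packets much longer than the number of packets, and the best possible rate was left open. In this work, we consider $n$ packets of length $m$, perfect secrecy against $t$ wire-tapped links and list decoding of $e$ rank errors, and we set $\Gamma=(m-e)(n-e)-\max\{m,n\}t$. We show that: 1) For every field and every packet length, linear code pairs convey $\Gamma-\varepsilon mn-O(1)$ symbols with constant list size. 2) The value $\Gamma$ is optimal among all schemes, linear or not, whenever $2e+t\le n$ or $2nt\le(n-e)^2$, where $n\le m$ without loss of generality. 3) It is optimal for all parameters if the wire-tapper's observation is uniformly distributed. 4) If a vanishing leakage is allowed, the optimum is $(m-e)(n-e-t)$, up to lower-order terms, for all parameters. These results prove and sharpen a bound conjectured by those authors, and they show that perfect secrecy has a strictly smaller capacity than statistical secrecy. For non-uniform observations outside the ranges in item 2, we give upper bounds that need not match.
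\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} linear network coding, intermediate nodes forward linear combinations of the packets that they receive. Secrecy against a wire-tapper on such networks was introduced by Cai and Yeung \cite{CY}. Silva and Kschischang \cite{SK} showed that an outer code can provide it \emph{universally}, that is, for all underlying network codes at once. With $n$ packets in $\F^m$, $m\ge n$, their scheme conveys $m(n-2e-t)$ symbols, hides them perfectly from $t$ wire-tapped links and corrects $e$ errors. This is optimal for unique decoding. General linear code pairs were later analyzed in \cite{KMU,MM}.

More errors can be tolerated if the sink may output a short list of messages. Using the codes of Guruswami, Wang and Xing \cite{GWX}, Mart\'inez-Pe\~nas and Matsumoto \cite[Theorem 3]{MM} obtained universal secure list-decodable code pairs conveying almost $m(n-e-t)$ symbols, when $m$ is a large multiple of $n$. They conjectured that a bound similar to $n-e-t$ packets holds in general \cite[Section IX, Problem 3]{MM}.

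In this work, we study the exact trade-off for arbitrary packet lengths. It is governed by the quantity
\begin{equation}\label{eq:Gamma}
\Gamma=(m-e)(n-e)-\max\{m,n\}\,t .
\end{equation}

\subsection{Notation}

Throughout, $q$ is a prime power, and $m,n\ge1$ and $e,t\ge0$ are integers with $e+t<\min\{m,n\}$. We write $a^+=\max\{a,0\}$. A matrix $C\in\Mat$ is identified with the linear map $\mathbf v\mapsto C\mathbf v^T$ on $\F^n$. Its rank, row space, kernel and image are $\Rk(C)$, $\Row(C)$, $\ker C$ and $\im C$. For a subspace $J\subseteq\F^n$, we write $C|_J$ for the restriction to $J$ and $C(J)$ for the image of $J$. The ball of center $Y$ and rank radius $e$ is $\cB(Y,e)$, and $\gb nr$ is the number of $r$-dimensional subspaces of $\F^n$.

\subsection{Our motivations}

The packet length is usually fixed by the application, so one would like to know what can be achieved when it is comparable to $n$, or smaller. In this regime, the term $e(n-e)$ that separates $\Gamma$ from $m(n-e-t)$ for $n\le m$ is a constant fraction of the transmitted symbols.

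We also wish to understand the price of perfect secrecy. For $n\le m$, fixing $t$ packets and packing spheres in the remaining ones gives the upper bound $\Gamma+et$. We will see that this value is attained as soon as a vanishing leakage is allowed. Hence a proof that $\Gamma$ is optimal has to use that the leakage is exactly zero.

\subsection{Related works and considered open problems}

1) Without secrecy, Ding \cite{Ding} showed that the list-decoding capacity in the rank metric is $(1-\rho)(1-b\rho)$, where $\rho=e/n$ and $b=n/m\le1$. Guruswami and Resch \cite{GR} reduced the list size for random linear codes, and random Gabidulin codes are treated in \cite{GXYZ,YZ}. With secrecy, the closest result that we know is \cite[Theorem 3]{MM}. It does not cover, for instance, square matrices.

2) The optimality results in \cite{SK} concern unique decoding, and the recent work \cite{BDFH} studies the leakage of nested linear pairs. For list decoding, the bound in \cite[Subsection V-C]{MM} applies to linear pairs under an additional decodability hypothesis on a complementary space. We know of no earlier bound that is tight when $e$, $t$ and $m$ are all proportional to $n$.

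\subsection{Our contributions and main results}

The results are summarized in Table~\ref{tab}.

1) Theorem~\ref{th:exist} gives perfectly secure linear code pairs conveying $\Gamma-\varepsilon mn-O(1)$ symbols with list size $q^{\lceil1/\varepsilon\rceil}$, for all $q$, $m$ and $n$. For non-linear schemes the list size is $\lceil1/\varepsilon\rceil$. This is a standard random coding argument. Unlike \cite[Theorem 3]{MM}, it gives neither an explicit code nor an efficient decoder.

2) Our main results are the matching upper bounds, Theorems~\ref{th:global} and~\ref{th:local}. For $n\le m$, every perfectly secure scheme with list size $L$ conveys at most $\Gamma^++\log_qL+O(\log n)$ symbols if $2e+t\le n$, or if $2nt\le(n-e)^2$, or if the wire-tapper's observation is uniform. The last condition holds for the schemes based on maximum rank distance codes in \cite{SK} and \cite[Theorem 3]{MM}.

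3) Theorem~\ref{th:stat} settles the case of statistical secrecy. Its upper bound, which is elementary, already implies the conjecture in \cite{MM}.

The resulting capacities are collected in Theorem~\ref{th:cap}. When none of the three conditions in item 2 holds, we do not determine the perfect-secrecy capacity in general. We do show that it is strictly smaller than the statistical one.

\begin{table}[!t]
\caption{New and existing rates of universal secure schemes ($b=n/m\le1$, $\rho=e/n$, $\tau=t/n$)}
\label{tab}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
Work & Secrecy & Decoding & Rate & Optimality\\
\hline\hline
\cite{SK} & Perfect & Unique & $1-2\rho-\tau$ & Always\\
\hline
\cite{MM} & Perfect & List, efficient & $\to1-\rho-\tau$ as $b\to0$ & Conjectured\\
\hline
Theorem~\ref{th:cap} & Perfect, uniform observation & List & $(1-\rho)(1-b\rho)-\tau$ & Always\\
\hline
Theorem~\ref{th:cap} & Perfect & List & $(1-\rho)(1-b\rho)-\tau$ & $\tau\le\max\{1-2\rho,(1-\rho)^2/2\}$\\
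\hline
Theorem~\ref{th:cap} & Statistical & List & $(1-\rho-\tau)(1-b\rho)$ & Always\\
\hline
\end{tabular}
\end{table}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the model and the basic tools. Section~\ref{sec:exist} proves the existence result, and Section~\ref{sec:upper} proves the upper bounds. Statistical secrecy is treated in Section~\ref{sec:stat}, and the capacities are derived in Section~\ref{sec:cap}. One counting lemma is proven in the Appendix.

\section{Coding schemes for universal secure list decoding}\label{sec:prelim}

In this section we fix the model (Subsection~\ref{sub:model}), recall some estimates (Subsection~\ref{sub:count}) and express secrecy by Fourier coefficients (Subsection~\ref{sub:fourier}).

\subsection{Secrecy and list decoding}\label{sub:model}

We follow the model in \cite{SK,MM}. The source sends the $n$ columns of a matrix $C\in\Mat$. A wire-tapper on $t$ links obtains $CB^T$ for some $B\in\F^{t\times n}$, which amounts to knowing $C|_J$ for $J=\Row(B)$. After inverting its transfer matrix, a sink obtains a matrix in $\cB(C,e)$ if at most $e$ links were corrupted.

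\begin{definition}[\textbf{Coding schemes}]
A coding scheme with finite message set $\cS$ is a family $(P_x)_{x\in\cS}$ of probability distributions on $\Mat$. The message $x$ is encoded by drawing $C$ from $P_x$. We denote by $\cC_x$ the support of $P_x$, and we say that the scheme conveys $\log_q|\cS|$ symbols. It is $(e,L)$-list-decodable if every ball $\cB(Y,e)$ meets $\cC_x$ for at most $L$ messages $x$.
\end{definition}

A \emph{coset coding scheme} is the case where the sets $\cC_x$ are disjoint and each $P_x$ is uniform on $\cC_x$. A \emph{nested linear code pair} $\cC_2\subsetneqq\cC_1\subseteq\Mat$ gives the coset coding scheme formed by the cosets of $\cC_2$ in $\cC_1$. Our constructions are coset coding schemes, whereas our upper bounds hold for all coding schemes.

\begin{definition}[\textbf{Universal security}]
A scheme is $(t,\delta)$-secure if, for every $t$-dimensional $J\subseteq\F^n$, the distributions of $C|_J$ under any two messages are at total variation distance at most $\delta$. It is \emph{perfectly $t$-secure} if this holds with $\delta=0$. It is moreover \emph{pure} if all these distributions are uniform on the $q^{mt}$ linear maps $J\to\F^m$.
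\end{definition}

The word ``pure'' is borrowed from quantum coding theory. By Lemma~\ref{lem:fourier} below, a nested linear code pair is perfectly $t$-secure when all matrices of rank at most $t$ in $\cC_2^\perp$ lie in $\cC_1^\perp$, as in \cite[Theorem 1]{MM}. It is pure when the only such matrix is zero.

\subsection{Counting subspaces and matrices}\label{sub:count}

We use that $\prod_{i\ge1}(1-q^{-i})>1/4$, together with the following standard estimates (see \cite{GY,Ding}):
\begin{align}
q^{r(n-r)}&\le\gb nr\le4q^{r(n-r)}, &&0\le r\le n,\label{eq:gauss}\\
q^{-(m-r)(n-r)}&\le\frac{|\cB(Y,r)|}{q^{mn}}\le4q^{-(m-r)(n-r)}, &&0\le r\le\min\{m,n\}.\label{eq:ball}
\end{align}
Let $p_{j,r}$ be the probability that a uniformly random $j$-dimensional subspace of $\F^n$ contains a given $r$-dimensional one. It is zero for $r>j$. For $r\le j$,
\begin{equation}\label{eq:p}
p_{j,r}=\frac{\gb jr}{\gb nr}=\prod_{i=0}^{r-1}\frac{q^{j-i}-1}{q^{n-i}-1},
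\qquad\text{so}\qquad
\frac14q^{-r(n-j)}\le p_{j,r}\le q^{-r(n-j)}.
\end{equation}
By duality, a given matrix of rank $r$ vanishes on a uniformly random $t$-dimensional subspace with probability $p_{n-t,r}$.

\subsection{Secrecy in terms of Fourier coefficients}\label{sub:fourier}

Fix a non-trivial additive character $\chi$ of $\F$. As in Delsarte's work \cite{Del}, we use the functions $\chi_D(C)=\chi({\rm Trace}(CD^T))$, for $D\in\Mat$. They form an orthonormal basis for the norm $\|f\|^2=q^{-mn}\sum_C|f(C)|^2$, and we write $f=\sum_D\widehat f(D)\chi_D$.

Let $f_x=q^{mn}P_x$, so that $\widehat f_x(0)=1$. For a subspace $J\subseteq\F^n$, define
\[
f_x^J(Y)=q^{m\dim J}\,P_x\bigl(C|_J=Y|_J\bigr).
\]
This is the average of $f_x$ over $Y+\{V\mid V|_J=0\}$. The trace dual of $\{V\mid V|_J=0\}$ is $\{D\mid\Row(D)\subseteq J\}$. Therefore, if $C$ and $C'$ are independent encodings of $x$,
\begin{equation}\label{eq:proj}
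f_x^J=\sum_{\Row(D)\subseteq J}\widehat f_x(D)\chi_D,
\qquad
\sum_{\Row(D)\subseteq J}|\widehat f_x(D)|^2=\|f_x^J\|^2=q^{m\dim J}\Pr\bigl(C|_J=C'|_J\bigr).
\end{equation}

\begin{lemma}\label{lem:fourier}
A scheme is perfectly $t$-secure if, and only if, $\widehat f_x(D)$ is independent of $x$ whenever $\Rk(D)\le t$. It is pure if, and only if, these coefficients vanish for $D\ne0$. Both properties are preserved by transposing all matrices.
\end{lemma}
\begin{proof}
The function $f_x^J$ is the density of $C|_J$, and $\Rk(D)\le t$ exactly when $\Row(D)$ lies in some $t$-dimensional $J$. So the first two claims follow from \eqref{eq:proj}. The last one follows from $\chi_D(C)=\chi_{D^T}(C^T)$.
\end{proof}

List-decodability and $\Gamma$ are also invariant under transposition. Thus, for perfect secrecy, we may assume that $n\le m$.

\section{Universal secure list-decodable schemes for any packet length}\label{sec:exist}

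In this section we show that $\Gamma$ can be approached (Subsection~\ref{sub:constr}) and compare the result with \cite{MM} (Subsection~\ref{sub:compare}).

\subsection{The construction and its parameters}\label{sub:constr}

The next lemma is the random coding argument of Zyablov and Pinsker \cite{ZP}, which was used for the rank metric in \cite{Ding}.

\begin{lemma}\label{lem:pack}
Let $\cQ$ be a finite vector space over $\F$. For each $Y\in\Mat$, let $A_Y\subseteq\cQ$ be non-empty with $|A_Y|\le q^{-a}|\cQ|$. Let $j$ and $\ell$ be positive integers with $\ell<a-mn/(j+1)$. Then:
\begin{enumerate}
\item Some subset $\cX\subseteq\cQ$ of size $q^\ell$ satisfies $|\cX\cap A_Y|\le j$ for all $Y$.
\item Some subspace $\cX\subseteq\cQ$ of dimension $\ell$ satisfies $|\cX\cap A_Y|\le q^j$ for all $Y$.
\end{enumerate}
\end{lemma}
\begin{proof}
Note that $\ell<a\le\dim\cQ$. A random subset of size $q^\ell$ contains $j+1$ given distinct points with probability at most $(q^\ell/|\cQ|)^{j+1}$. The same bound holds for a random $\ell$-dimensional subspace and $j+1$ given linearly independent points. In both cases, $\cX$ contains such a tuple from some $A_Y$ with probability at most $q^{mn+(j+1)(\ell-a)}<1$. For item 2, observe that any set with more than $q^j$ elements contains $j+1$ independent ones.
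\end{proof}

\begin{theorem}[\textbf{Existence}]\label{th:exist}
Let $j$ and $\ell$ be positive integers with
\[
\ell<\Gamma-2-\frac{mn}{j+1}.
\]
Then there exist:
\begin{enumerate}
\item A pure perfectly $t$-secure coset coding scheme with $q^\ell$ messages that is $(e,j)$-list-decodable.
\item A pure perfectly $t$-secure nested linear code pair with $\dim(\cC_1/\cC_2)=\ell$ that is $(e,q^j)$-list-decodable.
\end{enumerate}
\end{theorem}
\begin{proof}
By \cite[Theorem 6.3]{Del}, there is a linear code in $\Mat$ with minimum rank distance $t+1$ and dimension $mn-\max\{m,n\}t$. Let $\cC_2$ be its trace dual. The uniform distribution on a coset of $\cC_2$ has Fourier coefficients supported on $\cC_2^\perp$. By Lemma~\ref{lem:fourier}, any family of such cosets is a pure perfectly $t$-secure scheme.

Let $\cQ=\Mat/\cC_2$, and let $A_Y$ be the set of cosets meeting $\cB(Y,e)$. By \eqref{eq:ball}, we have $|A_Y|/|\cQ|\le4q^{-\Gamma}\le q^{2-\Gamma}$. Now apply Lemma~\ref{lem:pack}, and for item 2 let $\cC_1$ be the preimage of $\cX$ in $\Mat$.
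\end{proof}

\subsection{Comparison with the previous construction}\label{sub:compare}

The result \cite[Theorem 3]{MM} assumes that $n$ divides $m$, that $4sn\le\varepsilon m$ and that $m/n=O(s/\varepsilon)$. For $1\le k_2<k_1\le n$, it gives $t=k_2$, any $e\le\frac{s}{s+1}(n-k_1)$, at least $(1-2\varepsilon)m(k_1-k_2)$ symbols, and list size $q^{O(s^2/\varepsilon^2)}$. For these parameters and $\varepsilon<1/2$,
\[
\Gamma=m(n-e-t)-e(n-e)\ge m(k_1-k_2)+e\Bigl(\frac ms-n+e\Bigr)\ge m(k_1-k_2).
\]
So for fixed $(k_1-k_2)/n$ and large $n$, Theorem~\ref{th:exist} reaches at least the same rate with list size $q^{O(1/\varepsilon)}$, and it needs none of the conditions on $m$. The construction in \cite{MM} keeps the advantage of being explicit and efficiently decodable.

\section{Upper bounds for perfectly secure schemes}\label{sec:upper}

This section contains the main results. Both bounds show that the matrices within distance $e$ of $\cC_x$ fill a large part of some ambient set. That set is the whole space in Subsection~\ref{sub:global}, and it is a neighborhood of a well-chosen matrix in Subsection~\ref{sub:local}.

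Throughout the section, $n\le m$, and we fix a perfectly $t$-secure $(e,L)$-list-decodable scheme with $M=|\cS|$ messages. For $S\in\Mat$ and a uniformly random $t$-dimensional subspace $J$, define
\begin{equation}\label{eq:Z}
Z(S)=\E_J\,P_x\bigl(C|_J=S|_J\bigr)=\sum_{r=0}^{n-t}p_{n-t,r}\,P_x\bigl(\Rk(C-S)=r\bigr).
\end{equation}
By perfect secrecy, $Z(S)$ does not depend on $x$.

\subsection{A sphere-packing bound in the whole space}\label{sub:global}

We estimate the size of a neighborhood by a second moment, as Navon and Samorodnitsky \cite{NS} do for binary codes with large dual distance (see also \cite{Baz}). Impure schemes are handled by comparing weight enumerators that agree in low degrees, an idea from the bounds for quantum codes in \cite{SL,AL}.

Write $k=n-e$ and define
\[
A_r(x)=\sum_{\Rk(D)=r}|\widehat f_x(D)|^2,\qquad
W=\sum_{r=0}^tp_{k,r}^2A_r(x),\qquad
\kappa=\E_J\Pr\bigl(C|_J=C'|_J\bigr),
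\]
where $\dim J=t$, and $C$ and $C'$ are independent encodings of $x$. Neither $W$ nor $\kappa$ depends on $x$, and $W\ge A_0(x)=1$. Averaging \eqref{eq:proj} over $J$ gives
\begin{equation}\label{eq:kappa}
q^{mt}\kappa=\sum_{r=0}^tp_{t,r}A_r(x).
\end{equation}

\begin{proposition}\label{prop:key}
It holds that
\[
M\le L\Bigl(1+7q^{(m-e)(n-e)}\frac{\kappa}{W}\Bigr).
\]
\end{proposition}
\begin{proof}
Let $g_x$ be the average of $f_x^K$ over all subspaces $K$ of dimension $k$. If $g_x(Y)\ne0$, then $Y$ agrees with some $C\in\cC_x$ on some $K$, and so $\Rk(Y-C)\le e$. Hence at most $L$ of the functions $g_x$ are non-zero at each point. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\Bigl\|\sum_xg_x\Bigr\|^2\le L\sum_x\|g_x\|^2 .
\end{equation}
By \eqref{eq:proj}, we have $\widehat g_x(D)=p_{k,\Rk(D)}\widehat f_x(D)$. For $\Rk(D)\le t$ these coefficients are the same for all messages. Therefore
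\begin{equation}\label{eq:norms}
\Bigl\|\sum_xg_x\Bigr\|^2\ge M^2W,
\qquad
\|g_x\|^2=W+\sum_{r=t+1}^kp_{k,r}^2A_r(x).
\end{equation}

Fix $t<r\le k$. Two matrices that agree on an $r$-dimensional subspace $J'$ agree on all its $t$-dimensional subspaces. Thus the average of $\Pr(C|_{J'}=C'|_{J'})$ over $J'$ is at most $\kappa$. Summing \eqref{eq:proj} over all $J'$, we obtain
\[
A_r(x)\le\gb nr q^{mr}\kappa .
\]
Using \eqref{eq:gauss} and \eqref{eq:p},
\[
p_{k,r}^2A_r(x)\le p_{k,r}\gb kr q^{mr}\kappa
\le4\kappa\,q^{r(m-e+k-r)}
=4\kappa\,q^{(m-e)k-(m-e-r)(k-r)}.
\]
Since $m-e\ge k$, we have $(m-e-r)(k-r)\ge(k-r)^2$. Since $4\sum_{i\ge0}2^{-i^2}<7$, it follows that
\[
\|g_x\|^2\le W+7\kappa q^{(m-e)k}.
\]
Substituting this and \eqref{eq:norms} in \eqref{eq:CS} gives the result.
\end{proof}

\begin{theorem}[\textbf{First upper bound}]\label{th:global}
Let $n\le m$. A perfectly $t$-secure $(e,L)$-list-decodable scheme with $M$ messages satisfies:
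\begin{enumerate}
\item $M\le L\bigl(1+7q^{\Gamma}\bigr)$ if it is pure.
\item $M\le L\bigl(1+112\,q^{\Gamma+t(2e+t-n)^+}\bigr)$ in all cases.
\item $M\le L\bigl(1+7q^{\Gamma+t(m-e-1)}\bigr)$ in all cases.
\end{enumerate}
\end{theorem}
\begin{proof}
In each item we bound $\kappa/W$ and apply Proposition~\ref{prop:key}.

1) For a pure scheme, $\kappa=q^{-mt}$ and $W=1$.

2) For $0\le r\le t$, the estimates \eqref{eq:p} give
\[
p_{t,r}\le q^{-r(n-t)}\le16\,q^{r(2e+t-n)}p_{k,r}^2\le16\,q^{t(2e+t-n)^+}p_{k,r}^2 .
\]
By \eqref{eq:kappa}, we conclude that $\kappa/W\le16\,q^{-mt+t(2e+t-n)^+}$.

3) We may assume that $M>L$. Then for every $S$ there is a message $x$ such that $\cC_x$ misses $\cB(S,e)$. Evaluating \eqref{eq:Z} at this message shows that $Z(S)\le q^{-(e+1)t}$. Now $\kappa$ is the expected value of $Z(C')$ for an encoding $C'$, and $W\ge1$. So $\kappa/W\le q^{-(e+1)t}$.
\end{proof}

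\subsection{An Elias-type bound for large radii}\label{sub:local}

Item 2 above matches Theorem~\ref{th:exist} when $2e+t\le n$, which forces $e\le n/2$. To reach larger radii, we count only received matrices near one center, in the spirit of the Elias--Bassalygo bound \cite{Bas}. We take as center a maximum of $Z$. Perfect secrecy then forces every message to be equally concentrated around this center, and maximality prevents any message from being more concentrated elsewhere.

\begin{theorem}[\textbf{Second upper bound}]\label{th:local}
Let $n\le m$, and assume that $u=n-e-t$ satisfies $u\le e$. A perfectly $t$-secure $(e,L)$-list-decodable scheme with $M$ messages satisfies
\[
M\le L\bigl(1+96\,n^4q^{\max\{\Gamma,\Lambda\}}\bigr),
\qquad\text{where}\quad
\Lambda=\max_{1\le v\le u}v(m+n-2e-2v).
\]
Moreover, $\Lambda\le\Gamma+nt-(n-e)^2/2$.
\end{theorem}

We first describe the ambient set. For $1\le v\le u$, let
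\[
\Omega=\{(N,Y)\mid N\subseteq\F^n\text{ a subspace of dimension }n-v,\ Y\in\Mat,\ Y|_N=0\}.
\]
For a matrix $C$ of rank $e+v$, let
\[
\Omega_C=\{(N,Y)\in\Omega\mid\ker C\subseteq N,\ \im(C-Y)\subseteq C(N)\}.
\]
If $\ker C\subseteq N$, then $\dim C(N)=e$. Hence $\Rk(C-Y)\le e$ for all $(N,Y)\in\Omega_C$.

There are $\gb{e+v}{v}$ choices of $N$ containing $\ker C$. Given $N$, choosing $Y$ amounts to choosing $C-Y$ on a complement of $N$, as an arbitrary linear map into $C(N)$. So the size $\omega=|\Omega_C|=\gb{e+v}{v}q^{ev}$ does not depend on $C$. As $|\Omega|=\gb nv q^{mv}$, the estimates \eqref{eq:gauss} give
\begin{equation}\label{eq:ratio}
|\Omega|/\omega\le4q^{v(m+n-2e-v)}.
\end{equation}

\begin{lemma}\label{lem:inter}
If $C$ and $C'$ have rank $e+v$ and $\Rk(C-C')=r$, then
\[
|\Omega_C\cap\Omega_{C'}|\le16\,n\,\omega\,q^{-v\min\{v,\,r/2\}}.
\]
\end{lemma}
\begin{proof}
See the Appendix.
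\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:local}]
We may assume that $M>L$. Adding a fixed matrix to all encodings preserves the hypotheses, so we may also assume that $Z$ attains its maximum at $0$. Clearly $Z(0)>0$.

\emph{Step 1: Choice of a sphere.} For at least $M-L$ messages, $\cC_x$ misses $\cB(0,e)$. For each of them, only the $u$ terms $r=e+1,\ldots,e+u$ contribute to \eqref{eq:Z} at $S=0$, and one of these terms is at least $Z(0)/u$. Hence there exist $1\le v\le u$ and a set $\cS'$ of at least $(M-L)/u$ messages such that, with $w=e+v$,
\[
P_x\bigl(\Rk(C)=w\bigr)\ge\frac{Z(0)\,q^{tw}}{u},\qquad x\in\cS'.
\]
For $x\in\cS'$, let $\nu_x$ be $P_x$ conditioned on $\Rk(C)=w$.

For any $S$ and any $r<w\le n-t$, Equations \eqref{eq:p} and \eqref{eq:Z} give $P_x(\Rk(C-S)=r)\le4q^{tr}Z(S)\le4q^{tr}Z(0)$. Therefore
\begin{equation}\label{eq:spread}
\nu_x\bigl(\Rk(C-S)=r\bigr)\le4u\,q^{-t(w-r)},\qquad 0\le r<w .
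\end{equation}

\emph{Step 2: A second moment.} Let $Q_x$ be the distribution on $\Omega$ obtained by drawing $C$ from $\nu_x$ and then a uniform element of $\Omega_C$. For independent $C$ and $C'$ drawn from $\nu_x$, Lemma~\ref{lem:inter} gives
\[
\sum_{z\in\Omega}Q_x(z)^2=\frac{\E\,|\Omega_C\cap\Omega_{C'}|}{\omega^2}
\le\frac{16n}{\omega}\,\E\,q^{-v\min\{v,\,\Rk(C-C')/2\}} .
\]
Note that $w\ge2v$, because $v\le u\le e$. So the pairs at distance at least $w$ contribute at most $q^{-v^2}$ to the last expectation. For $r<w$ we have $\min\{v,r/2\}\ge vr/w$. By \eqref{eq:spread} with $S=C'$, the pairs at distance $r$ contribute at most
\[
4u\,q^{-(1-r/w)\,tw-(r/w)\,v^2}\le4u\,q^{-\min\{tw,\,v^2\}}.
\]
Since $u\le n/2$ and $w\le n$, we have $4uw+1\le3n^2$. Together with \eqref{eq:ratio}, this yields
\[
|\Omega|\sum_{z\in\Omega}Q_x(z)^2\le192\,n^3q^{X},
\qquad X=v(m+n-2e-v)-\min\{tw,v^2\}.
\]

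\emph{Step 3: Packing.} By the Cauchy--Schwarz inequality, the support of $Q_x$ has at least $|\Omega|/(192\,n^3q^X)$ elements. If $(N,Y)$ lies in this support, then $\cB(Y,e)$ meets $\cC_x$. So each element of $\Omega$ lies in at most $L$ supports. Hence $|\cS'|\le192\,n^3Lq^X$, and
\[
M-L\le u|\cS'|\le96\,n^4Lq^X.
\]

\emph{Step 4: The exponent.} Since $\Gamma=(m-e)u-et$, the number $X$ is the larger of
\begin{align*}
v(m+n-2e-v)-t(e+v)&=\Gamma-(u-v)(m-e-v)\le\Gamma,\\
v(m+n-2e-v)-v^2&=v(m+n-2e-2v)\le\Lambda .
\end{align*}
This proves the first claim. For the second, write $\Gamma=(m-n)u+(n-e)^2-nt$ and observe that, for $1\le v\le u$,
\[
v(m+n-2e-2v)=(m-n)v+2v(n-e-v)\le(m-n)u+\frac{(n-e)^2}{2}.\qedhere
\]
\end{proof}

The two theorems combine as follows.

\begin{corollary}\label{cor:all}
Let $n\le m$. Every perfectly $t$-secure $(e,L)$-list-decodable scheme has at most $L(1+112\,n^4q^{\Gamma+\Delta})$ messages, where
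\[
\Delta=\min\Bigl\{t(2e+t-n),\ nt-\frac{(n-e)^2}{2},\ t(m-e)\Bigr\}^+ .
\]
In particular, $\Delta=0$ if $2e+t\le n$ or $2nt\le(n-e)^2$.
\end{corollary}
\begin{proof}
If $2e+t\le n$, use item 2 in Theorem~\ref{th:global}. Otherwise $u<e$, and we take the best of Theorem~\ref{th:local} and items 2 and 3 in Theorem~\ref{th:global}.
\end{proof}

\section{Optimal schemes with vanishing leakage}\label{sec:stat}

In this section, $m$ and $n$ may be in either order, and we show that $(m-e)(n-e-t)$ takes the place of $\Gamma$ when $\delta>0$ is allowed. Random linear precoding at the source was used for universal secrecy by Matsumoto and Hayashi \cite{MH}. We use Toeplitz matrices, a well-known hash family \cite{MNT}, because there are few enough of them to be included in a union bound.

\begin{construction}\label{con:stat}
Let $g\ge1$ be an integer, let $d=t+g$, and assume that $d+e<n$ and $e<m-1$. A Toeplitz matrix $T\in\F^{d\times(n-d)}$ is given by $n-1$ symbols. Let $\sigma(T)\in\F^n$ list them, followed by a zero. For a set $\cX\subseteq\F^{(m-1)\times(n-d)}$ and $X\in\cX$, define
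\[
\cC_X=\left\{\begin{pmatrix}\sigma(T)\\ (\,U\mid X+UT\,)\end{pmatrix}\ \middle|\ T\text{ Toeplitz},\ U\in\F^{(m-1)\times d}\right\}\subseteq\Mat .
\]
The displayed matrix determines $T$, $U$ and $X$. So these sets form a coset coding scheme, in which $T$ and $U$ are uniform and independent.
\end{construction}

\begin{theorem}[\textbf{Statistical secrecy}]\label{th:stat}
The following hold:
\begin{enumerate}
\item For $0\le\delta<1$, a $(t,\delta)$-secure $(e,L)$-list-decodable scheme has at most $Lq^{(m-e)(n-e-t)}/(1-\delta)$ messages.
\item Let $g$ be as in Construction~\ref{con:stat}, and let $j$ and $\ell$ be positive integers with
\[
\ell<(m-e-1)(n-e-t-g)-n-1-\frac{mn}{j+1}.
\]
Then, for some $\cX$ of size $q^\ell$, that construction is $(t,q^{-g})$-secure and $(e,j)$-list-decodable.
\end{enumerate}
\end{theorem}
\begin{proof}
1) Let $G$ be the first $t$ columns of a random encoding of one fixed message. For each $x$, with probability at least $1-\delta$, some matrix in $\cC_x$ begins with $G$. Hence for some value of $G$, at least $(1-\delta)|\cS|$ messages have an encoding $(G\mid H_x)$. The balls of radius $e$ around the matrices $H_x$ cover each point of $\F^{m\times(n-t)}$ at most $L$ times. The bound follows from \eqref{eq:ball}.

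2) Let $B\in\F^{t\times n}$ have rank $t$. The wire-tapper sees $\sigma(T)B^T$ and $U(I\mid T)B^T+(0\mid X)B^T$. For every $T$ such that $(I\mid T)B^T$ has rank $t$, the second matrix is uniform, whatever $X$ is. It suffices to show that this rank condition fails with probability at most $q^{-g}$.

If it fails, then $\mathbf v_1^T+T\mathbf v_2^T=0$ for some non-zero $(\mathbf v_1,\mathbf v_2)\in\Row(B)$, and necessarily $\mathbf v_2\ne0$. For fixed $\mathbf v_2\ne0$, the vector $T\mathbf v_2^T$ is uniform in $\F^d$. Indeed, each of its entries involves a parameter of $T$ that is absent from the previous entries, namely the one multiplying the first non-zero entry of $\mathbf v_2$. So the failure probability is at most $q^{t-d}=q^{-g}$.

Next, let $Y\in\Mat$, and let $(Y_1\mid Y_2)$ be its last $m-1$ rows, where $Y_1$ has $d$ columns. Suppose that $\cB(Y,e)$ contains the element of $\cC_X$ given by $T$ and $U$. Then
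\[
Y_2-Y_1T-X=(\,Y_1-U\mid Y_2-X-UT\,)\begin{pmatrix}-T\\ I\end{pmatrix}
\]
has rank at most $e$. Thus $X$ lies in $A_Y=\bigcup_T\cB(Y_2-Y_1T,e)$. By \eqref{eq:ball}, this set has density at most $q^{n+1-(m-e-1)(n-e-d)}$ in $\F^{(m-1)\times(n-d)}$. Item 1 in Lemma~\ref{lem:pack} provides $\cX$.
\end{proof}

With $\delta=0$, item 1 shows that a perfectly secure scheme conveys at most $(1-e/m)(n-e-t)+(\log_qL)/m$ packets. This is a bound of the form conjectured in \cite{MM}. For $n\le m$, Section~\ref{sec:upper} improves it by up to $et$ symbols.

\section{List-decoding capacities}\label{sec:cap}

We now state the previous results in terms of rates. Fix $q$, a ratio $b\in[0,1]$, and $\rho,\tau\ge0$ with $\rho+\tau<1$. Consider sequences of $(e,L)$-list-decodable schemes with
\[
n\to\infty,\quad n\le m,\quad n/m\to b,\quad e=\lfloor\rho n\rfloor,\quad t=\lfloor\tau n\rfloor,\quad\log L=o(mn).
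\]
The rate of such a sequence is $\liminf(\log_q|\cS|)/(mn)$. Let $R_{\rm pure}$, $R_{\rm perf}$ and $R_{\rm stat}$ be the suprema of the rates over pure schemes, perfectly $t$-secure schemes, and $(t,\delta)$-secure schemes with $\delta\to0$, respectively.

\begin{theorem}[\textbf{Capacities}]\label{th:cap}
Let $R_0=(1-\rho)(1-b\rho)-\tau$. Then:
\begin{enumerate}
\item $R_{\rm pure}=R_0^+$. Every smaller rate is achieved by nested linear code pairs with constant list size.
\item $R_{\rm perf}=R_0^+$ if $\tau\le\max\{1-2\rho,\ (1-\rho)^2/2\}$.
\item In the remaining cases,
\[
R_0^+\le R_{\rm perf}\le\Bigl(R_0+\min\Bigl\{b\tau(2\rho+\tau-1),\ b\tau-\frac{b(1-\rho)^2}{2},\ \tau(1-b\rho)\Bigr\}\Bigr)^+ .
\]
\item $R_{\rm stat}=(1-\rho-\tau)(1-b\rho)=R_0+b\rho\tau$. Every smaller rate is achieved with constant list size.
\end{enumerate}
In particular, $R_{\rm stat}-R_{\rm perf}\ge b\tau\min\{\rho,1-\rho-\tau\}$, which is positive whenever $b$, $\rho$ and $\tau$ are.
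\end{theorem}
\begin{proof}
We have $\Gamma/(mn)\to R_0$. The lower bounds in items 1--3 follow from Theorem~\ref{th:exist} with a large constant $j$. The upper bounds follow from item 1 in Theorem~\ref{th:global} and from Corollary~\ref{cor:all}. Item 4 follows from Theorem~\ref{th:stat} with $g=\lceil\sqrt n\rceil$. For the last claim, the exponent in item 2 of Theorem~\ref{th:global} equals $(m-e)u-t\min\{e,u\}$, where $u=n-e-t$. This is non-negative because $m-e>t$, and it remains to divide by $mn$.
\end{proof}

By Lemma~\ref{lem:fourier}, items 1--3 also cover packets shorter than $n$, after exchanging $m$ and $n$.

\begin{example}
Consider square matrices and $\rho=\tau=1/3$. Unique decoding allows no positive rate, and the conjectured bound is $1/3$. Theorem~\ref{th:cap} gives $R_{\rm perf}=1/9$ and $R_{\rm stat}=2/9$. For square matrices with $\rho=3/4$ and $\tau=1/8$, the third term in item 3 gives $R_{\rm perf}=0$, whereas $R_{\rm stat}=1/32$.
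\end{example}

\section{Conclusion and open problems}

We have shown that universal secure list decoding is possible at every rate below $(1-\rho)(1-b\rho)-\tau$, with no restriction on the packet length. This rate is optimal among pure schemes for all parameters, and among all perfectly secure schemes when $\tau\le\max\{1-2\rho,(1-\rho)^2/2\}$. A vanishing leakage raises the capacity to $(1-\rho-\tau)(1-b\rho)$. Two problems remain:

1) Decide whether $R_{\rm perf}=R_0^+$ in the range of item 3 in Theorem~\ref{th:cap}. We expect so, but we have not proven it, even for linear code pairs. A counterexample would have to be impure. The question resembles that of the Hamming bound for degenerate quantum codes, which is treated in \cite{ZC} for unique decoding in the Hamming metric.

2) Attain these capacities, for fixed $b>0$, with explicit schemes and polynomial-time list decoding.

\appendix[Proof of Lemma~\ref{lem:inter}]

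Write $D=C-C'$ and $h=\min\{v,r/2\}$. Let $(N,Y)\in\Omega_C\cap\Omega_{C'}$. Both $C(N)$ and $C'(N)$ have dimension $e$, so their sum has dimension $e+s$ for some $0\le s\le e$. We make two observations.

First, $D=(C-Y)-(C'-Y)$ has its image in that sum. Hence
\begin{equation}\label{eq:event}
\dim\bigl(C(N)+\im D\bigr)\le e+s .
\end{equation}
Second, if $(N,Y')$ also lies in $\Omega_C\cap\Omega_{C'}$, then $Y-Y'$ vanishes on $N$ and has its image in $C(N)\cap C'(N)$. This space has dimension $e-s$. So at most $q^{v(e-s)}$ of the $q^{ve}$ elements of $\Omega_C$ with first component $N$ lie in $\Omega_{C'}$.

Let $\pi_s$ be the probability of \eqref{eq:event} when $N$ is uniform among the $(n-v)$-dimensional subspaces containing $\ker C$. The two observations give
\[
\frac{|\Omega_C\cap\Omega_{C'}|}{\omega}\le\sum_{s=0}^eq^{-vs}\pi_s .
\]
There are at most $n$ terms, so it suffices to bound each one by $16q^{-vh}$. This is clear for $s\ge h$, so assume that $s<h$.

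Let $H=\im C\cap\im D$ and $a=r-\dim H$. Since $C(N)\subseteq\im C$, we have $C(N)\cap\im D=C(N)\cap H$. Thus \eqref{eq:event} is equivalent to
\[
\dim H-\dim\bigl(C(N)\cap H\bigr)\le s-a .
\]
If $a>s$, then $\pi_s=0$, so assume that $a\le s$. The space $C(N)$ is a uniform $e$-dimensional subspace of $\im C$. It therefore has the distribution of the kernel of a uniform surjective linear map $\varphi:\im C\to\F^v$, and the event above says that $\varphi|_H$ has rank at most $s-a$.

A uniform linear map $\im C\to\F^v$ is surjective with probability at least $1/4$, and its restriction to $H$ is a uniform $v\times(r-a)$ matrix. By \eqref{eq:ball},
\[
\pi_s\le16\,q^{-(v-s+a)(r-s)}\le16\,q^{-(v-s)(r-s)} .
\]
Finally, $v\ge h$ and $r-s\ge h$, so $vs+(v-s)(r-s)\ge hs+(v-s)h=vh$. Hence $q^{-vs}\pi_s\le16q^{-vh}$, which proves the lemma. \hfill$\square$

\end{document}
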